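\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\LL}{\mathcal L}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\UU}{\mathcal U}
\newcommand{\KK}{\mathcal K}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\stmt}[2]{\bigskip\noindent\textbf{#1:} {\it #2}\bigskip}
\newcommand{\pf}[1]{\noindent{\it Proof of #1}: }
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}: }
\newcommand{\fin}{\hfill$\blacksquare$\bigskip}

\begin{document}

\title{\bf An elliptic complex tangent in an almost complex manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

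\begin{abstract}
Let $M$ be a real $n$-manifold with an elliptic complex tangent in an almost complex manifold of real dimension $2n$. We prove that the pseudoholomorphic Bishop discs sweep out a manifold with boundary that is $C^\infty$, complex tangent points included, when the data are $C^\infty$. When the data are real analytic, this manifold continues analytically across $M$. This answers a question raised by Sukhov and Tumanov in 2005, and removes the integrability assumption from the regularity theorems of Kenig--Webster, Moser--Webster, Huang--Krantz and Huang. We also determine the local plurisubharmonic hull of every small compact subset of $M$, and show that every small pseudoholomorphic curve with boundary in $M$ covers a Bishop disc. For $n=2$ and real analytic data, we prove that every formal equivalence converges, unless the structure is integrable and $M$ is a Bishop quadric. In particular, formally equivalent germs are analytically equivalent.
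\end{abstract}

\section{Introduction and statements of main results}

This paper concerns the local geometry of a real $n$-dimensional submanifold $M$ of an almost complex manifold $(X,J)$ of real dimension $2n\ge4$. Both $J$ and $M$ are of class $C^\kappa$, where $\kappa=\infty$ or $\kappa=\omega$. Put $H_p=T_pM\cap JT_pM$, and let $S=\{p\in M: H_p\ne0\}$ be the set of complex tangent points. A local nowhere vanishing $(n,0)$-form restricts on $M$ to $\beta\,dV$, where $dV$ is a volume form, and $S$ is the zero set of $\beta$. Suppose that $H_p$ is a complex line, with linear coordinate $z$, and write $d\beta|_{H_p}=\beta_1dz+\beta_2d\bar z$. The point $p$ is called {\it elliptic} if $|\beta_2|<|\beta_1|$, and $\lambda=|\beta_2|/(2|\beta_1|)\in[0,1/2)$ is its Bishop invariant. The model for $n=2$ is the Bishop quadric
\begin{equation}\label{quadric}
w=z\bar z+\lambda(z^2+\bar z^2)\quad\hbox{in }\C^2 .
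\end{equation}

When $J$ is integrable, Bishop [Bis] attached to $M$ an $(n-1)$-parameter family of holomorphic discs that shrink to the points of $S$. The delicate question is the regularity of their union $\wt M$ along $S$, where the discs degenerate. For smooth $M$, Kenig and Webster proved that $\wt M$ is $C^\infty$ when $n=2$ [KW1], and obtained any finite order of smoothness near $p$ when $n>2$ [KW2]. For real analytic $M$, the analyticity of $\wt M$ was proved by Moser and Webster [MW] for $\lambda\neq0$, and by Huang and Krantz [HK] for $\lambda=0$, $n=2$. Huang [Hu] completed both the smooth and the analytic theory in all dimensions. Surfaces of finite smoothness in complex surfaces were recently studied by Guilfoyle and Klingenberg [GK].

Gromov [Gro] brought Bishop discs and the fillings of Bedford and Gaveau [BG] into almost complex geometry. They became a basic tool in the work of Eliashberg [Eli], Hofer [Hof] and Ye [Ye], all in real dimension four. Sukhov and Tumanov [ST] constructed the discs in every dimension. They showed that, for each finite $k$, the discs form a $C^k$ manifold with boundary {\it outside} $S$, and they ended their paper by asking about its regularity at the points of $S$. The global filling theorem of Gaussier and Sukhov [GS] likewise excludes the elliptic points from its smoothness assertion. The proofs in the integrable case flatten $M$, exactly or to high order, by holomorphic changes of coordinates. A generic $J$ has no nonconstant local holomorphic functions, so these changes are not available.

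We answer the question of Sukhov and Tumanov in all dimensions and for both values of $\kappa$. We make $M$ an exact quadric by a non-holomorphic change of coordinates, and solve for a function whose level sets are the discs. After a weighted blow-up of $S$, its Taylor coefficients in the radius solve linear boundary value problems on an ellipse, and so are polynomials. This allows us to blow down without losing regularity. The idea of combining regular dependence on the radius with a polynomial formal solution is due to Huang and Krantz [HK].

A second question is whether formal equivalences converge. For real analytic surfaces in $\C^2$ with an elliptic point, they do unless the surface is a quadric. This is due to Moser and Webster [MW] for $\lambda\ne0$, and to Moser [Mos] and Huang and Yin [HY] for $\lambda=0$. Our analyticity theorem associates to $(X,J,M)$ an ordinary Bishop surface, to which these results apply. That surface may be a quadric even though $J$ is not integrable, and a new argument is then needed. As in [HY], we use the hyperbolic geometry of the attached discs. The marked points of [HY] come from a branch locus, which is absent for $w=z\bar z$. We replace them with a center of mass determined by the failure of integrability.

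Our main results are as follows.

\stmt{Theorem 1.1}{Let $p$ be an elliptic point of $M$. There are a neighborhood $B$ of $p$, a closed $(n+1)$-dimensional $C^\kappa$ submanifold with boundary $\wt M\subset B$, with $\p\wt M=M\cap B$, and a $C^\kappa$ submersion $t:\wt M\to\R^{n-1}$ with the following property. Each nonempty fiber $D_t$ is either a point of $S$ or an embedded closed $J$-holomorphic disc with boundary in $M\setminus S$.

If $\kappa=\omega$, then $\wt M$ lies in a real analytic $(n+1)$-dimensional submanifold $N$ without boundary, and $t$ extends to an analytic submersion on $N$ whose fibers are $J$-holomorphic curves.}

For a compact set $K\subset B$, let $\widehat K$ be the set of $Z\in B$ such that $\psi(Z)\le\max_K\psi$ for every $J$-plurisubharmonic $\psi\in C^2(B)$.

\stmt{Theorem 1.2}{The neighborhood $B$ can be chosen so that the following hold.

\noindent (a) $\wt M$ is the zero set of a nonnegative $J$-plurisubharmonic function in $C^2(B)$. For every compact $K\subset M\cap B$, the hull $\widehat K$ is the union of $K$ and the discs $D_t$ with $\p D_t\subset K$.

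\noindent (b) Let $\Sigma$ be a compact connected Riemann surface with nonempty boundary. Let $f:\Sigma\to B$ be continuous, nonconstant and $J$-holomorphic in the interior, with $f(\p\Sigma)\subset M$. Then $f$ is a finite branched covering of one of the discs $D_t$.}

In particular, the germ of $\wt M$ is unique, and the small discs of [ST] are among the $D_t$.

\stmt{Corollary 1.3}{Let $(X,J)$ be a smooth almost complex four-manifold with boundary, tamed by a symplectic form, with bounded geometry and without nonconstant $J$-holomorphic spheres. Assume that $\p X$ is Levi convex and contains no nonconstant $J$-holomorphic disc. Let $M\subset\p X$ be an embedded two-sphere whose only complex tangents are two elliptic points. Then the Levi-flat filling of $M$ constructed in {\rm [GS, Theorem 1.1]} is a $C^\infty$ manifold with boundary at the elliptic points as well.}

A {\it formal equivalence} $F:(X,J,M,p)\to(X',J',M',p')$ is an invertible formal power series map, in real analytic coordinates centered at $p$ and $p'$, that sends $M$ to $M'$ and satisfies $dF\circ J=J'\circ dF$.

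\stmt{Theorem 1.4}{Let $n=2$, and let $(X,J,M,p)$ and $(X',J',M',p')$ be real analytic, with $p$ and $p'$ elliptic. Then every formal equivalence between them converges, unless $J$ is integrable near $p$ and $(M,p)$ is biholomorphic to a quadric \eqref{quadric}.}

The exception is necessary, since $(z,w)\mapsto(A(w)z,A(w)^2w)$ preserves \eqref{quadric} for every formal series $A$ with real coefficients and $A(0)\neq0$.

\stmt{Corollary 1.5}{Two real analytic germs as in Theorem 1.4 are analytically equivalent if and only if they are formally equivalent.}

\section{Adapted coordinates and a linear boundary value problem}

Put $m=n-1$. We use coordinates $(z,w)\in\C\times\C^m$, with $w=u+iv$. If $V$ has $m$ components, then $V_*$ denotes the first $m-1$ of them; it is absent when $n=2$. Functions of $z$ are not assumed to be holomorphic. A real linear map $P:\C\to\C^m$ is written $P=P_zdz+P_{\bar z}d\bar z$, and is called the slope of the plane $\{dw=P\}$. Set
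$$\Lambda=|z|^2+|z||P|+|v|+|u_m|.$$

\stmt{Lemma 2.1}{There are $C^\kappa$ coordinates centered at $p$ in which
$$M=\{v=0,\ u_m=|z|^2\},\qquad S=\{z=0,\ v=0,\ u_m=0\},$$
and $dw\circ J=i\,dw$ at $p$. In these coordinates, a plane of small slope $P$ at $(z,w)$ is $J$-invariant if and only if
\begin{equation}\label{E}
E(z,w,P):=P_{\bar z}-\mu(u_*)P_z-\Psi(z,w,P)=0.
\end{equation}
Here $\mu$ and $\Psi$ are of class $C^\kappa$, $|\mu|<1$, and $\Psi=O(\Lambda)$.}

\pf{Lemma 2.1}
Since $d\beta$ has rank two, $S$ is a submanifold of codimension two in $M$. Near $p$, $H$ is a complex line bundle over $S$, and $TM|_S=H\oplus TS$. Let $s(x)$ parametrize $S$, let $e_0(x)$ span $H$, and put $e_\alpha=\p s/\p x_\alpha$ for $1\le\alpha<m$. These vectors are independent over $\C$. Complete them to a complex basis by $e_m(x)$. In any chart, the map
$$(z,w)\mapsto s(u_*)+ze_0+\sum_{1\le\alpha<m}v_\alpha Je_\alpha+w_me_m$$
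defines coordinates, where the frame and the complex multiplication are taken at $s(u_*)$. In them $J$ is standard along $S=\{z=0,\ v_*=0,\ w_m=0\}$, and $M$ is a graph
$$v_*=h_*(z,u_*),\qquad w_m=h_m(z,u_*),\qquad h=O(|z|^2).$$

With $Z_0=z$ and $Z_j=w_j$, the $(1,0)$-forms have a basis $\theta^j=dZ_j-\sum_kA_{jk}d\bar Z_k$, where $A=0$ on $S$. A plane of small slope is $J$-invariant exactly when all $\theta^j\wedge\theta^0$ vanish on it. By the implicit function theorem, this means $P_{\bar z}=\Phi(z,w,P_z)$, where $\Phi=0$ over $S$ and $\Phi_j(z,w,0)=A_{j0}+O(|A|^2)$. Hence
$$\Phi=c_1(u_*)z+c_2(u_*)\bar z+O(\Lambda).$$

We shall make changes of the form $w\mapsto T(u_*)w+G(z,u_*)$, where $G=O(|z|^2)$ and $T$ is an invertible complex matrix fixing the first $m-1$ basis vectors. They preserve the properties above, change $\Lambda$ by a bounded factor, and replace $P$ by $TP+D_zG+O(\Lambda)$. Taking $T=I$ and $G=-c_1z\bar z-c_2\bar z^2/2$, we get $\Phi=O(\Lambda)$. All later changes have $G_{\bar z}=O(|z|^2)$, and so keep this property.

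Now $A_{m0}=O(|z|^2)$ on $M$. Therefore, on $M$, we have $\theta^0=dz+O(|z|)$, $\theta^\alpha=du_\alpha+O(|z|)$, and $\theta^m=dh_m+O(|z|)du_*+O(|z|^2)$. Up to a nonvanishing factor, it follows that $\beta=\p_{\bar z}h_m+O(|z|^2)$. By ellipticity, the coefficient of $z\bar z$ in $h_m$ has more than twice the modulus of the coefficient of $\bar z^2$. Divide $w_m$ by the former and add a multiple of $z^2$. The quadratic part of $h_m$ then becomes a real positive definite form
$$q=z\bar z+c(u_*)z^2+\ov{c(u_*)}\bar z^2,\qquad |c(0)|=\lambda.$$
The quadratic part of $h_*$ is $c_3q+\Re(c_4z^2)$, with $c_3$ real. It is removed by $w_*\mapsto w_*-ic_3w_m-ic_4z^2$. Subtracting the remaining terms, which are $O(|z|^3)$, gives $M=\{v=0,\ u_m=q\}$.

Finally, write $q=|az+b\bar z|^2$, where $a$ and $b$ depend on $u_*$ and $|b|<|a|$. Take $az+b\bar z$ as the new $z$. In terms of the new slope $P$, the old $P_{\bar z}$ equals $\bar aP_{\bar z}+bP_z+O(|z||P|^2)$. This gives \eqref{E} with $\mu=-b/\bar a$.
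\fin

Let $\Delta$ be the unit disc, with coordinate $\xi$. For a constant $\mu$ with $|\mu|<1$, put $L_\mu=\p_{\bar\xi}-\mu\p_\xi$. Define
$$\BB^k=\{V\in C^{k,1/2}(\ov\Delta):\ \Im V|_{\p\Delta}=0,\ \Re V(0)=0\},$$
and let $\PP_k$ be the span of the monomials $\xi^i\bar\xi^j$ with $k-i-j\in\{0,2,4,\dots\}$. We use the same notation for vector valued functions.

\stmt{Lemma 2.2}{For $k\ge0$, the operator $L_\mu:\BB^{k+1}\to C^{k,1/2}(\ov\Delta)$ is an isomorphism. If $V\in\BB^1$ and $L_\mu V\in\PP_{k-1}$, with $k\ge2$, then $V\in\PP_k$.}

\pf{Lemma 2.2}
In the variable $\eta=\xi+\mu\bar\xi$, the disc becomes an ellipse and $L_\mu=(1-|\mu|^2)\p_{\bar\eta}$. The first assertion is then the classical solution of the Schwarz problem; see [Vek].

For the second, choose $f_0\in\PP_k$ with $L_\mu f_0=L_\mu V$. The map $f\mapsto\p_\eta\p_{\bar\eta}\big((1-|\xi|^2)f\big)$ sends the real polynomials in $\PP_{k-2}$ to themselves. It is injective by the maximum principle, hence surjective. So $\Im f_0$ agrees on $\p\Delta$ with an $\eta$-harmonic polynomial in $\PP_k$. The latter is $\Im f_1$ for a polynomial $f_1\in\PP_k$ holomorphic in $\eta$. By uniqueness, $V=f_0-f_1-\Re(f_0-f_1)(0)$. The constant vanishes when $k$ is odd, so $V\in\PP_k$.
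\fin

\section{Regularity at the complex tangents, proof of Theorem 1.1}

We use the coordinates of Lemma 2.1, and give $z,u_*,u_m$ the weights $1,0,2$. Let $Q=\{(z,u):u_m\ge|z|^2\}$. We shall find a $C^\kappa$ map $U$ on $Q$ near $0$ such that the discs are the sets $w-U(z,u)=t$, with $t\in\R^m$.

\bigskip
\pf{Theorem 1.1} The proof has four steps.

\step{1} We construct the discs. For small $(x,r)\in\R^{m-1}\times\R$ and small $V\in\BB^2$ with values in $\C^m$, consider
\begin{equation}\label{disc}
z=r\chi(\xi),\qquad w=(x,r^2)+r^2V(\xi),\qquad \hbox{where }\chi=\xi\sqrt{1+\Re V_m}.
\end{equation}
For $r\neq0$ this is an embedded disc and a graph over the $z$-plane. Its boundary lies in $M$, because $v=0$ and $u_m=|z|^2$ when $|\xi|=1$. Its slope is $r\Pi$, where $\Pi=DV\circ(D\chi)^{-1}$. It is therefore $J$-holomorphic if and only if
$$\mathcal F(V,x,r):=r^{-1}E\big(r\chi,\,(x,r^2)+r^2V,\,r\Pi\big)=0.$$
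Since $\Psi=O(\Lambda)$, the $\Psi$-term in $E$ is $r^2$ times a $C^\kappa$ function of $(x,r,\chi,V,\Pi)$. Thus $\mathcal F$ is a $C^\kappa$ map into $C^{1,1/2}(\ov\Delta)$, also across $r=0$. Moreover,
$$\mathcal F(0,x,0)=0,\qquad D_V\mathcal F(0,x,0)=L_{\mu(x)}.$$
Lemma 2.2 and the implicit function theorem give a unique small solution $V(\cdot,x,r)\in\BB^2$. It depends on $(x,r)$ in a $C^\kappa$ way and vanishes for $r=0$.

For $(x,r)$ in a fixed small neighborhood of $0$, the linearization at the solution is a small perturbation of $L_{\mu(0)}$. It is thus elliptic, and the boundary condition $\Im V=0$ is complementing. By the regularity theory for elliptic systems ([ADN], [Mor, Chapter 6]), each solution lies in $C^\infty(\ov\Delta)$, and each linearization is an isomorphism $\BB^{k+1}\to C^{k,1/2}(\ov\Delta)$ for every $k\ge1$. Apply the implicit function theorem in these spaces at each value of $(x,r)$, and use uniqueness in $\BB^2$. It follows that $V$ is $C^\infty$ in $(\xi,x,r)$ on the product of $\ov\Delta$ with this fixed neighborhood.

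\step{2} We change parameters. For each $\xi\in\ov\Delta$, the map
$$(x,r)\mapsto(u_*,\rho)=\big(x+r^2\Re V_*,\ r\sqrt{1+\Re V_m}\big)$$
agrees with the identity to first order along $r=0$. Invert it, uniformly in $\xi$, and put
$$\UU(\xi,u_*,\rho)=r^2V(\xi,x,r).$$
Write $O_k$ for $\rho^k$ times a smooth function of $(\xi,u_*,\rho)$, with $\xi\in\ov\Delta$. Then $\UU=O_3$, $\Im\UU=0$ for $|\xi|=1$, and $\Re\UU=0$ for $\xi=0$. If $\kappa=\omega$, then $V(\xi,\cdot,\cdot)$ extends holomorphically to a complex neighborhood of $0$ independent of $\xi$, with a uniform bound. The same then holds for $\UU(\xi,\cdot,\cdot)$.

On the disc \eqref{disc} we have $z=\rho\xi$ and $u_m=\rho^2$. Define $U$ on $Q$ near $0$ by
$$U(z,u)=\UU(z/\sqrt{u_m},\,u_*,\,\sqrt{u_m})\quad(u_m>0),\qquad U=0\quad(u_m=0).$$
By construction, the disc with parameters $(x,r)$, $r>0$, is
\begin{equation}\label{Dt}
D_t=\{(z,w):\ (z,u)\in Q,\ w-U(z,u)=t\},\qquad t=(x,r^2),
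\end{equation}
and these discs fill the graph $v=\Im U$ over $Q\cap\{u_m>0\}$. Differentiating \eqref{Dt}, we find that their slope is
$$P[U]=D_zU+U_u(I-\Re U_u)^{-1}\Re D_zU .$$
Consequently,
\begin{equation}\label{pde}
\EE[U]:=E\big(z,\,u+i\Im U,\,P[U]\big)=0.
\end{equation}

\step{3} Let $\sum_{k\ge3}\rho^kU_k(\xi,u_*)$ be the Taylor series of $\UU$ in $\rho$. We claim that $U_k(\cdot,u_*)\in\PP_k$. Note that $\rho^k\PP_k$ is exactly the space of polynomials in $(z,\bar z,u_m)$ that are homogeneous of weight $k$.

Assume the claim for indices less than $k$, and put $Y=\sum_{3\le j<k}\rho^jU_j$. This is a smooth function of $(z,u)$ near $0$. Since
\begin{equation}\label{der}
D_z=\rho^{-1}D_\xi,\qquad \p_{u_m}=\frac1{2\rho^2}\big(\rho\p_\rho-\xi\p_\xi-\bar\xi\p_{\bar\xi}\big),
\end{equation}
we have $D_zU,D_zY=O_2$ and $U_u,Y_u=O_1$. Also $(U-Y)_u=O_{k-2}$. Hence
$$P[U]-P[Y]=\rho^{k-1}D_\xi U_k+O_k.$$
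The function $\Psi$ vanishes over $S$ for every $P$, so $\p_P\Psi=O_1$ along the segment joining the two sets of arguments. As $U-Y=O_k$, the two values of $\Psi$ differ by $O_k$. We obtain
\begin{equation}\label{rec}
\EE[U]-\EE[Y]=\rho^{k-1}L_{\mu(u_*)}U_k+O_k.
\end{equation}
Now $\EE[Y]$ is smooth in $(z,u)$, so its coefficient of $\rho^{k-1}$ lies in $\PP_{k-1}$. By \eqref{pde} and \eqref{rec}, $L_{\mu(u_*)}U_k\in\PP_{k-1}$. Since $U_k(\cdot,u_*)\in\BB^1$, Lemma 2.2 proves the claim.

\step{4} We show that $U$ is of class $C^\kappa$. By Step 3, $\sum\rho^kU_k$ is a formal power series in $(z,\bar z,u_m)$ whose coefficients are smooth in $u_*$.

Suppose that $\kappa=\infty$. By Borel's lemma, it is the Taylor series along $\{z=0,\ u_m=0\}$ of a smooth function $\widehat U(z,u)$. Then $\UU-\widehat U(\rho\xi,u_*,\rho^2)$ is smooth in $(\xi,u_*,\rho)$ and vanishes to infinite order at $\rho=0$. By \eqref{der}, every derivative of $U-\widehat U$ in $(z,u)$ tends uniformly to $0$ as $u_m\to0$ in $Q$. Since $Q$ is a convex domain with smooth boundary, $U\in C^\infty(Q)$ near $0$. We extend it smoothly to a full neighborhood of $0$.

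Suppose that $\kappa=\omega$. The Cauchy estimates give $|U_k(\xi,u_*)|\le C^k$ for $\xi\in\ov\Delta$ and $u_*$ in a fixed complex neighborhood of $0$. The polynomial property persists for complex $u_*$ by the identity theorem. A polynomial of degree at most $k$ in two real variables that is bounded by $1$ on $\ov\Delta$ has coefficients bounded by $C_1^k$; this follows from Bernstein's inequality on a square contained in $\Delta$. Hence the formal series converges near $0$ in $(z,\bar z,u_m)$, uniformly in $u_*$. Its sum is a real analytic extension of $U$.

In both cases $U$ has weight at least three, so $dU=0$ on $\{z=0,\ u_m=0\}$. Thus $(z,\,w-U(z,u))$ are $C^\kappa$ coordinates. Put
$$N=\{v=\Im U\},\qquad \wt M=N\cap\{(z,u)\in Q\},\qquad t=u-\Re U .$$
Since $\Im U=0$ on $\p Q$, the boundary of $\wt M$ is $M$. The fiber of $t$ in $\wt M$ is the disc \eqref{Dt} if $t_m>0$, a point of $S$ if $t_m=0$, and empty if $t_m<0$. On $D_t$ we have $|z|^2\le2t_m$. Hence, for small $\delta$, the neighborhood
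\begin{equation}\label{B}
B=\{|z|<\delta,\ |w-U(z,u)|<\delta^2/2\}
\end{equation}
contains every fiber that it meets. If $\kappa=\omega$, then \eqref{pde} holds on a full neighborhood of $0$ by analytic continuation. So the fibers of $t$ in $N$ are $J$-holomorphic.
\fin

In Section 5 we need to know that $N$ is unique in the formal category as well.

\stmt{Lemma 3.1}{Let $n=2$ and $\kappa=\omega$. Let $N_1$ be a formal nonsingular real hypersurface containing $M$. Let $t_1$ be a real formal function on $N_1$ such that $t_1(p)=0$, $dt_1(p)\ne0$, and $\ker dt_1$ is $J$-invariant. Then $N_1=N$, and $t_1$ is a formal series in $t$.}

\pf{Lemma 3.1}
Give $v$ weight two. The only complex line in $T_pN_1$ is $T_pM$. So $N_1$ has an equation $c_1u+c_2v=q_1(z)+\cdots$, where $(c_1,c_2)\ne0$, $q_1$ is a real quadratic form, and the dots have weight at least three. The formal curve $t_1=0$ is a graph $w=W(z)=O(|z|^2)$. By \eqref{E}, $W=c\eta^2+O(|z|^3)$, with $\eta=z+\mu\bar z$. As $N_1$ contains both $M$ and this curve,
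$$c_1|z|^2=q_1=c_1\Re(c\eta^2)+c_2\Im(c\eta^2).$$
The right side is harmonic in $\eta$. Hence $c_1=0$, $q_1=0$ and $c=0$.

Use $(z,u)$ as coordinates on $N_1$, and replace $t_1$ by a series in $t_1$ so that $t_1(0,u)=u$. Then $U_1=u-t_1+iv|_{N_1}$ has weight at least three. It satisfies \eqref{pde}, $\Im U_1=0$ on $\p Q$, and $\Re U_1(0,u)=0$. By \eqref{rec} and Lemma 2.2, these conditions determine its terms of each weight in turn. Thus $U_1=U$.
\fin

\section{The local hull, proofs of Theorem 1.2 and Corollary 1.3}

In this section $w=u+iv$ denotes the new coordinate $w-U$. Let $\gamma$ be the function $|z|^2-u_m$ of the old coordinates. In the new ones, $\gamma=\gamma(z,u)$ differs from $|z|^2-u_m$ by terms of weight at least three, and
$$\wt M=\{v=0,\ \gamma\le0\},\qquad D_t=\{w=t,\ \gamma\le0\}.$$
The Levi form of a $C^2$ function $\psi$ is $\LL\psi(e)=-d(d\psi\circ J)(e,Je)$. It equals the Laplacian at $0$ of $\psi\circ f$, for any $J$-holomorphic disc $f$ with $df_0(1)=e$; see [GS, Section 2]. The function $\psi$ is $J$-plurisubharmonic when $\LL\psi\ge0$. For a unit vector $e$, put $a=|dw(e)|$. Write $\gamma_+=\max(\gamma,0)$.

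\stmt{Lemma 4.1}{There are $c>0$ and $C^2$ functions $\varphi$ and $\psi_t$ (for small $t\in\R^m$) on a fixed neighborhood of $p$ such that
$$\LL\varphi(e)\ge c\,(a^2+|v|^2+\gamma_+^3),\qquad \LL\psi_t(e)\ge c\,(a^2+|w-t|^2+\gamma_+^3)$$
for all unit vectors $e$. The function $\varphi$ is nonnegative, with zero set $\wt M$. On $\wt M$ we have $\psi_t\le0$, with equality exactly on $D_t$.}

\pf{Lemma 4.1}
Put $\epsilon=|v|+\gamma_+^2$. A smooth function that vanishes on $\wt M$ is $O(\epsilon)$. Along $\wt M$ the planes $\{dw=0\}$ are $J$-invariant. The Levi forms of $u_j$ and $v_j$ vanish on these planes, because $w$ is constant on the discs. Hence
\begin{equation}\label{est1}
dw(Je)=i\,dw(e)+o(1)a+O(\epsilon),\qquad \LL u_j(e),\ \LL v_j(e)=O(a+\epsilon),
\end{equation}
where $o(1)$ tends to $0$ as the neighborhood shrinks. At $p$, the forms $\LL|z|^2$ and $\LL\gamma$ agree on $\{dw=0\}$ and are positive there. So, near $p$,
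\begin{equation}\label{est2}
\LL|z|^2(e),\ \LL\gamma(e)\ \ge\ c_0-Ca^2,\qquad c_0>0.
\end{equation}
From \eqref{est1} and \eqref{est2},
\begin{align*}
\LL|v|^2&=2\sum_j\big(dv_j(e)^2+dv_j(Je)^2+v_j\LL v_j\big)\ge a^2-C(|v|^2+\gamma_+^4),\\
\LL(\gamma_+^4)&\ge4\gamma_+^3(c_0-Ca^2),\\
\LL(|z|^2|v|^2)&\ge|v|^2(c_0-Ca^2)+|z|^2\LL|v|^2-C|z||v|(a+\epsilon).
\end{align*}
Take
$$\varphi=|v|^2(1+A_1|z|^2)+\gamma_+^4.$$
First choose $A_1$ with $A_1c_0\ge C+2$. Then shrink the neighborhood so that $A_1|z|$, $A_1|v|^2$ and $\gamma_+$ are small. All negative terms are absorbed, and the estimate for $\varphi$ follows.

Next let $d=|u-t|^2$. By \eqref{est1}, $\LL d\le C(a^2+\epsilon^2+d)$. Therefore, where $A_2|z|^2\le1/2$,
$$\LL\big(-d(1-A_2|z|^2)\big)\ge-C(a^2+\epsilon^2+d)+A_2d(c_0-Ca^2)-CA_2|z|\sqrt d\,(a+\epsilon).$$
Choose $A_2$ with $A_2c_0\ge C+2$. Then take the neighborhood and $|t|$ so small that $A_2|z|\le1$ and $A_2d\le1$. The right side is now at least $d-C'(a^2+\epsilon^2)$. For large $A_3$, the function
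$$\psi_t=-|u-t|^2(1-A_2|z|^2)+A_3\varphi$$
has the required properties.
\fin

\pf{Theorem 1.2}
Take $\delta$ in \eqref{B} so small that Lemma 4.1 and \eqref{est2} hold on a neighborhood of $\ov B$, for $|t|\le\delta^2/2$.

(a) The function $\varphi$ proves the first assertion and shows that $\widehat K\subset\wt M$. By the maximum principle, $\widehat K$ contains every disc $D_t$ with $\p D_t\subset K$. It remains to exclude a point $Z\in D_t\setminus K$ when $D_t$ is a point or $\p D_t\not\subset K$. In the first case, $\psi_t(Z)=0>\max_K\psi_t$.

In the second case there is a smooth function $h$ on $D_t$, strictly subharmonic up to the boundary, with $h(Z)>0$ and $h<0$ on $K\cap D_t$. Indeed, solve the Dirichlet problem with smooth nonnegative data that vanish on $K\cap\p D_t$, do not vanish identically, and are positive at $Z$ if $Z\in\p D_t$. Then subtract a small constant and add a smaller multiple of $|z|^2$. Extend $h$ smoothly to $\ov B$. The form $\LL\psi_t$ can vanish on a unit vector only if the vector is tangent to $D_t$, and there $\LL h>0$. By compactness, $h+k\psi_t$ is plurisubharmonic on $B$ for large $k$. It is also negative on $K$ for large $k$, while it is positive at $Z$. So $Z\notin\widehat K$.

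(b) The function $\varphi\circ f$ is nonnegative and subharmonic, and vanishes on $\p\Sigma$. Hence it vanishes identically. The lower bound for $\LL\varphi$ then gives $d(w\circ f)=0$. So $f$ maps $\Sigma$ into a single fiber $D_t$, which must be a disc. By \eqref{est2}, $\gamma\circ f$ is subharmonic and nonconstant, so it is negative in the interior. Thus $f$ is a proper holomorphic map between the interiors of $\Sigma$ and $D_t$, that is, a finite branched covering.
\fin

\pf{Corollary 1.3}
Extend $J$ smoothly across $\p X$. The filling in [GS] is a continuous family of discs $D^s$, $0<s<1$, that shrink to the elliptic points as $s\to0$ and $s\to1$. Their interiors lie in the interior of $X$, and their boundaries lie in the totally real part of $M$. Let $p$ be the limit as $s\to0$. By Theorem 1.2(b), the discs with small $s$ are fibers $D_t$, and by continuity all small $t>0$ occur. The remaining discs stay away from $p$. So the filling coincides with $\wt M$ near $p$, and Theorem 1.1 applies. The other elliptic point is treated in the same way.
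\fin

\section{A hyperbolic center of mass and the convergence of formal maps}

From now on $n=2$ and the data are real analytic. Primes refer to the target of a formal equivalence $F$, and a dot denotes $d/dt$.

Solving the Cauchy--Riemann equation along the fibers of $t$ by the Cauchy--Kovalevskaya theorem, we get analytic coordinates $(\zeta,t)$ on $N$, with $\zeta$ holomorphic on each fiber. They identify $N$ with $\C\times\R\subset\C^2$, and $M$ with a real analytic surface $M^\flat\subset\C^2$ having an elliptic point with Bishop invariant $\lambda$. By Lemma 3.1, $F$ maps $N$ to $N'$ and preserves the foliations. Hence
$$F|_N=(f_0(\zeta,t),\,g(t)),$$
where $f_0$ does not involve $\bar\zeta$ and $g$ is real. This is a formal holomorphic equivalence from $M^\flat$ to $M'^\flat$. We choose the signs of $t$ and $t'$ so that both surfaces lie on the positive side; then $\dot g(0)>0$.

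Again by the Cauchy--Kovalevskaya theorem, each real curve $\{\zeta=\mathrm{const}\}$ in $N$ extends to a $J$-holomorphic curve with holomorphic parameter $w=t+iv$. This gives analytic coordinates $(\zeta,w)$ on $X$, with $N=\{v=0\}$. The $(0,1)$-vectors are spanned by
$$\p_{\bar w}\quad\hbox{and}\quad Y=\p_{\bar\zeta}+\sigma\p_\zeta+\tau\p_w,\qquad\hbox{where }\sigma=\tau=0\hbox{ on }v=0.$$
Do the same on $X'$, and write $F=(f,G)$. The condition $dF\circ J=J'\circ dF$ becomes
\begin{align}
f_{\bar w}&=\sigma'(F)\,\bar f_{\bar w},& G_{\bar w}&=\tau'(F)\,\bar f_{\bar w},\label{cr1}\\
Yf&=\sigma'(F)\,Y\bar f,& YG&=\tau'(F)\,Y\bar f.\label{cr2}
\end{align}
Equations \eqref{cr1} say that $F_v=J'(F)F_t$. The formal solution of this Cauchy problem is unique, so {\it $F$ converges as soon as $f_0$ and $g$ do}.

We use three known results on real analytic surfaces in $\C^2$ with an elliptic point.

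\begin{itemize}
\item[(I)] If $0<\lambda<1/2$, the surface is biholomorphic to
\begin{equation}\label{nf}
v=0,\qquad t=|\zeta|^2+\Gamma(t)(\zeta^2+\bar\zeta^2),
\end{equation}
with $\Gamma=\lambda+\varepsilon t^s$, $\varepsilon\in\{0,\pm1\}$ and $s\ge1$ ([MW]).
\item[(II)] If it is formally equivalent to $w=|\zeta|^2$, it is biholomorphic to this quadric ([Mos]).
\item[(III)] If $\lambda=0$ and the surface is not formally equivalent to $w=|\zeta|^2$, then every formal equivalence from it to a real analytic surface converges ([HY]).
\end{itemize}

By Lemma 3.1, the biholomorphisms in (I) and (II), applied to $M^\flat$, preserve $\C\times\R$ and its foliation. They are therefore changes of the coordinates $(\zeta,t)$. The next lemma is essentially contained in [MW] and [Mos]; we include a short proof. Put
$$m_b(\zeta)=\frac{\zeta-tb}{1-\bar b\zeta},\qquad \KK_b=\frac{1-t|b|^2}{|1-\bar b\zeta|^2}.$$
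For small $t>0$, $m_b$ is a hyperbolic isometry of the disc $|\zeta|^2<t$, with inverse $m_{-b}$. It satisfies
\begin{equation}\label{mob}
|\p_\zeta m_b|=\KK_b,\qquad t-|m_b|^2=(t-|\zeta|^2)\KK_b .
\end{equation}

\stmt{Lemma 5.1}{Let $(f_0,g)$ be a formal equivalence between surfaces \eqref{nf} with coefficients $\Gamma$ and $\Gamma'$.

\noindent (a) If $\Gamma(0)=\Gamma'(0)=\lambda\in(0,1/2)$, then $f_0=A(t)\zeta$ and $g=A^2t$, with $A$ real, and $\Gamma'(g)=\Gamma$.

\noindent (b) If $\Gamma=\Gamma'=0$, then $f_0=A(t)\,m_{b(t)}(\zeta)$ and $g=|A|^2t$, for complex formal series $A$ and $b$.}

\pf{Lemma 5.1}
(a) Compose with the inverse of $(A\zeta,A^2t)$, where $A=\pm\sqrt{g/t}$, and replace $\Gamma'$ by $\Gamma'(g)$. We may then assume that $g=t$ and that $f_0-\zeta$ has weight at least two. Let $q=|\zeta|^2+\lambda(\zeta^2+\bar\zeta^2)$. If $(f_0-\zeta,\Gamma'-\Gamma)\neq0$, the terms of lowest weight give
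$$2\Re(q_\zeta h)+c(\zeta^2+\bar\zeta^2)=0\quad\hbox{on }q=1,$$
where the holomorphic polynomial $h$ and the real constant $c$ are not both zero.

Suppose that $h$ has degree $d\ge2$ and leading coefficient $h_d$. The complexified ellipse has a point at infinity $\bar\zeta/\zeta=y$, where $\lambda(1+y^2)+y=0$ and $0<|y|<1$. At this point,
$$(y+2\lambda)h_d+(1+2\lambda y)y^d\,\ov{h_d}=0.$$
As $y+2\lambda=-y(1+2\lambda y)\neq0$, we get $h_d=y^{d-1}\ov{h_d}$, which is impossible. So $h=h_0+h_1\zeta$. The odd terms give $h_0=0$. The even terms give $\Re h_1=0$ and $2\lambda h_1+c=0$. Hence $h=0$ and $c=0$, a contradiction.

(b) Solve $f_0(tb,t)=0$ for $b(t)$. Then $f_0\circ m_{-b}=A(t)\zeta e^{k(\zeta,t)}$, with $k(0,t)=0$. On $t=|\zeta|^2$ we have $g=|A|^2te^{k+\bar k}$, so $k+\bar k$ depends only on $|\zeta|^2$. This forces $k=0$.
\fin

Suppose now that $M^\flat$ and $M'^\flat$ are quadrics, given by \eqref{nf} with $\Gamma=\Gamma'=\lambda$, and that $(\sigma,\tau)\not\equiv0$. Then $(\sigma',\tau')\not\equiv0$ as well. Otherwise \eqref{cr1} makes $F$ holomorphic in $(\zeta,w)$, and \eqref{cr2} forces $\sigma=\tau=0$. Expand $\sigma=\sum_{k\ge1} v^k\sigma_k(\zeta,\bar\zeta,t)$, and similarly $\tau,\sigma',\tau'$. By \eqref{cr1},
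$$f=f_0(\zeta,w)+O(v^2),\qquad \Im G=\dot g\,v+O(v^2).$$
We distinguish two cases, labeled by $a\in\{0,1\}$.

\medskip\noindent{\it Case $a=0$: $\tau'\not\equiv0$.} Let $\nu\ge1$ be the order of $\tau'$ in $v$. Then $G=g(w)+O(v^{\nu+1})$ by \eqref{cr1}, and $\tau=O(v^\nu)$ by \eqref{cr2}. Put $\psi=\tau_\nu$ and $\psi_+=\tau_{\nu+1}$.

\medskip\noindent{\it Case $a=1$: $\tau'\equiv0$.} Then $G=g(w)$ and $\tau\equiv0$. Let $\nu\ge1$ be the order of $\sigma'$ in $v$. Then $f=f_0(\zeta,w)+O(v^{\nu+1})$ and $\sigma=O(v^\nu)$. Put $\psi=\sigma_\nu$ and $\psi_+=\sigma_{\nu+1}$.

\medskip
Define $\psi'$ and $\psi'_+$ in the same way. In both cases, the coefficient of $v^\nu$ in \eqref{cr2} gives
\begin{equation}\label{law}
\psi=\psi'(f_0,g)\;\ov{\p_\zeta f_0}\;(\p_\zeta f_0)^{-a}\;\dot g^{\,l},\qquad l=\nu-1+a.
\end{equation}
Here $\psi$ and $\psi'$ are nonzero convergent series. The same rule applies to a convergent change of $(\zeta,t)$ preserving the quadric, regarded as an expression of the identity map of $X$.

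The next lemma locates a canonical center in each disc. It is a variant of the conformal barycenter of Douady and Earle [DE].

\stmt{Lemma 5.2}{If $\lambda=0$, then after convergent changes of $(\zeta,t)$ and $(\zeta',t')$ preserving the quadrics, $f_0=A(t)\zeta$.}

\pf{Lemma 5.2}
Write $f_0=A\,m_b$ as in Lemma 5.1(b), and use $\zeta=\sqrt t\,e^{i\theta}$ as a coordinate on $M$. By \eqref{mob}, $F$ multiplies $d\theta$ by $\KK_b$ on each circle. Below, $c(t)$ denotes any invertible formal series.

\step{1} We construct real analytic functions $h,h'\ge0$ on $M,M'$, not identically zero, and an integer $k\ge2$ such that
\begin{equation}\label{dens}
h=c(t)\,(h'\circ F)\,\KK_b^{\,k}.
\end{equation}
Put $R=|\psi|^2$ if $a=0$, and $R=\big|\p_\zeta|\psi|^2\big|^2$ if $a=1$. Define $R'$ likewise. By \eqref{law} and \eqref{mob}, $R=c(t)(R'\circ F)\KK_b^2$ on $N$. If $R\not\equiv0$, write $R=(t-|\zeta|^2)^jR_j$, with $R_j|_M\not\equiv0$. Since $R\ge0$, the integer $j$ is even and $R_j\ge0$. By \eqref{mob}, $h=R_j|_M$ satisfies \eqref{dens} with $k=j+2$.

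If $R\equiv0$, then $a=1$ and $|\psi|^2$ depends only on $t$. So $\psi$ is a power of $t$ times a unit. On $M$ we have $f_0=A\zeta(1-b\bar\zeta)/(1-\bar b\zeta)$, and therefore
$$\frac{\ov{\p_\zeta f_0}}{\p_\zeta f_0}=\frac{\bar f_0}{f_0}\cdot\frac{\zeta}{\bar\zeta}.$$
Thus \eqref{law} gives $\bar\zeta^2\psi=c(t)\,(\bar\zeta'^2\psi')\circ F$ on $M$. The function $h=|\p_\theta(\bar\zeta^2\psi|_M)|^2$ satisfies \eqref{dens} with $k=2$. It is not identically zero, because the lowest term of $\bar\zeta^2\psi|_M$ is a nonzero multiple of $\bar\zeta^2|\zeta|^{2j}$ for some $j$.

\step{2} Call $h$ {\it balanced} if $\int_{|\zeta|^2=t}h\,\zeta\,d\theta\equiv0$. The image of the density $h\,(d\theta)^k$ under $m_b$ has first moment $\int h\,m_b\,\KK_b^{1-k}d\theta$. Up to the factor $(1-t|b|^2)^{1-k}$, this equals
$$I(b,t)=\int_{|\zeta|^2=t}h\,\zeta\,(1-b\bar\zeta)^k(1-\bar b\zeta)^{k-2}\,d\theta .$$
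This is a polynomial in $(b,\bar b)$ whose coefficients are convergent series in $t$. The change of variables is an identity of power series, so it remains valid for formal $b(t)$.

Since $h\ge0$, its lowest homogeneous part $h_{2d}$ has even degree and is nonnegative. Terms of odd degree integrate to zero. Hence
$$I(b,t)=t^{d+1}\big(c_0-kc_1b-(k-2)c_2\bar b+O(t)\big),$$
where
$$c_1=\int_{|\zeta|=1}h_{2d}\,d\theta>0,\qquad c_2=\int_{|\zeta|=1}h_{2d}\,\zeta^2d\theta,\qquad |c_2|\le c_1.$$
The real linear map $b\mapsto kc_1b+(k-2)c_2\bar b$ is thus invertible. By the implicit function theorem, $I(b(t),t)=0$ has exactly one formal solution, and this solution converges.

We may therefore change coordinates on both sides so that $h$ and $h'$ are balanced. By \eqref{dens}, the image of $h\,(d\theta)^k$ under $m_b$ is $c(t)h'(A\zeta)(d\theta)^k$, which is balanced. So both $b(t)$ and $0$ solve $I=0$. Hence $b=0$.
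\fin

\pf{Theorem 1.4} We proceed in three steps.

\step{1} Suppose first that $M^\flat$ is not formally equivalent to a quadric. If $\lambda=0$, then $(f_0,g)$ converges by (III). If $\lambda\ne0$, put both surfaces in the form (I), where now $\varepsilon\neq0$. Lemma 5.1(a) gives $\varepsilon'g^{s'}=\varepsilon t^s$, so $g=t$ and $f_0=\pm\zeta$. In both cases $F$ converges.

By (I), (II) and Lemma 5.1(a), we may now assume that $M^\flat$ and $M'^\flat$ are quadrics in the coordinates $(\zeta,t)$ and $(\zeta',t')$. If $\sigma\equiv\tau\equiv0$, we are in the excluded case. Otherwise \eqref{law} holds, and by Lemmas 5.1 and 5.2 we may assume that
$$f_0=A(t)\zeta,\qquad g=|A|^2t.$$

\step{2} We prove that $g$ converges. Write $\psi=\sum\psi_{jk}(t)\zeta^j\bar\zeta^k$. Then \eqref{law} reads
\begin{equation}\label{coef}
\psi_{jk}=\psi'_{jk}(g)\,A^{j-a}\bar A^{k+1}\dot g^{\,l}.
\end{equation}
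Choose $(j,k)$ with $\psi_{jk}\not\equiv0$. Put $\phi(t)=t^{j+k+1-a}|\psi_{jk}(t)|^2$, and define $\phi'$ likewise. Then
$$\phi=\phi'(g)\,\dot g^{\,2l}.$$
Each of $\phi,\phi'$ is $t^d$ times a positive convergent unit, with the same $d$. If $l=0$, then $a=0$ and $d\ge1$, and we put $\chi=\phi^{1/d}$. If $l>0$, we put
$$\chi=\Big(\int_0^t\phi^{1/2l}\,dt\Big)^{2l/(2l+d)}.$$
In both cases $\chi$, defined for $t>0$, is $t$ times a positive convergent unit. With $\chi'$ defined in the same way, $\chi=\chi'\circ g$. So $g$ converges.

If $\lambda\neq0$, then $A=\pm\sqrt{g/t}$, and the proof is complete. If $\lambda=0$, a convergent change of coordinates reduces us to $g=t$ and $A=e^{i\vartheta(t)}$, with $\vartheta$ a real formal series.

\step{3} We prove that $\vartheta$ converges. If $\psi_{jk}\not\equiv0$ for some $(j,k)$ with $j-k\ne1+a$, then \eqref{coef} shows that $A^{j-k-1-a}$ converges, and we are done. So assume that $\psi$ contains only the monomials $\zeta^{1+a}|\zeta|^{2j}$. We examine the next order in $v$.

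We have $A(w)=A(1-\dot\vartheta v)+O(v^2)$, where $A=A(t)$. Hence
$$f=A(1-\dot\vartheta v)\zeta+O(v^2),\quad \bar f_{\bar w}=-i\dot\vartheta\bar A\bar\zeta+O(v),\quad Y\bar f=\bar A(1-\dot\vartheta v)+O(v^2).$$
By \eqref{law}, $\bar A\psi'(A\zeta,t)=A^a\psi$. Put
$$\Theta=-\frac{2\dot\vartheta\,\bar\zeta\psi}{\nu+1},\qquad \mathcal D=\zeta\p_\zeta+\bar\zeta\p_{\bar\zeta}.$$

If $a=0$, then \eqref{cr1} gives $G=w+v^{\nu+1}\Theta+O(v^{\nu+2})$. The coefficient of $v^{\nu+1}$ in $YG=\tau'(F)Y\bar f$ is
$$\p_{\bar\zeta}\Theta+\psi_++R_1=\bar A\psi'_+(A\zeta,t)-\dot\vartheta(\mathcal D+1)\psi .$$
Here $R_1=0$ if $\nu\ge2$. If $\nu=1$, then $R_1=-i\psi\Theta-\psi\Im\Theta$, the two terms coming from $\tau G_w$ and from $\Im G$.

If $a=1$, then $G=w$, and \eqref{cr1} gives $f=A(w)\zeta+v^{\nu+1}A\Theta+O(v^{\nu+2})$. The coefficient of $v^{\nu+1}$ in $Yf=\sigma'(F)Y\bar f$, divided by $A$, is
$$\p_{\bar\zeta}\Theta+\psi_+-\dot\vartheta\psi=\bar A^2\psi'_+(A\zeta,t)-\dot\vartheta(\mathcal D+1)\psi .$$

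With $R_1=0$ when $a=1$, both identities take the form
\begin{equation}\label{last}
\dot\vartheta\Big[(\mathcal D+1-a)\psi-\frac{2}{\nu+1}\p_{\bar\zeta}(\bar\zeta\psi)\Big]+R_1=\bar A^{1+a}\psi'_+(A\zeta,t)-\psi_+ .
\end{equation}
Let $c(t)\zeta^{1+a}|\zeta|^{2j}$, with $c\not\equiv0$, be the term of $\psi$ of lowest degree in $(\zeta,\bar\zeta)$. Compare the coefficients of $\zeta^{1+a}|\zeta|^{2j}$ in \eqref{last}. The term $R_1$ does not contribute, since it is present only for $a=0$ and then has degree at least $4j+3$. The left side gives
$$\frac{2\nu(j+1)}{\nu+1}\,c(t)\,\dot\vartheta .$$
On the right side the powers of $A$ and $\bar A$ cancel, and what remains is a convergent series in $t$. Hence $\dot\vartheta$ converges. So $f_0$ and $g$ converge, and therefore so does $F$.
\fin

\pf{Corollary 1.5}
By Theorem 1.4, we need only consider the case where $J$ is integrable and $M$ is a quadric. The Nijenhuis tensor of $J'$ then vanishes to infinite order at $p'$. It is real analytic, so $J'$ is integrable near $p'$. The surface $M'$ is formally equivalent to a quadric. By (I) and Lemma 5.1(a), or by (II), it is biholomorphic to that quadric.
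\fin

\end{document}
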